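\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\vp}{\varphi}
\renewcommand{\Re}{\mathrm{Re}\,}

\begin{document}

\title[Stability of source-type thin films]{Asymptotic stability of source-type solutions for thin-film equations with nonlinear degenerate mobility}
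\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the source-type self-similar solution of the thin-film equation $h_t+(h^nh_{xxx})_x=0$ with zero contact angle is nonlinearly asymptotically stable for every $0<n<3$, which is the whole range in which it exists. After a shift in space and in time, a perturbed droplet and its contact points approach the self-similar ones with relative error $o(1/t)$. Results of this kind were available for $n=1$, where the profile is explicit. The spectrum is located by an energy estimate, obtained upon dividing the perturbation by the translation mode, which shows that the two symmetry eigenvalues are the leading ones. The nonlinear problem is then solved in weighted spaces adapted to the degeneracy, including the resonant case $n=3/2$.
\end{abstract}

\maketitle

\section{Introduction}

We consider the thin-film equation
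\begin{equation}\label{tfe}
h_t+(h^nh_{xxx})_x=0,\qquad x_-(t)<x<x_+(t),\quad t>0,
\end{equation}
where $h=h(x,t)$ is positive between the free boundaries $x_\pm(t)$ and zero elsewhere. At the free boundaries we impose the conditions of complete wetting,
\begin{equation}\label{bc}
h=h_x=0\ \text{ at }x=x_\pm(t),\qquad \dot x_\pm(t)=\lim_{x\to x_\pm(t)}h^{n-1}h_{xxx}.
\end{equation}
The mobility $h^n$ is \emph{degenerate}, since it vanishes with $h$. Our only hypothesis on it is
\begin{equation}\label{hypn}
0<n<3.
\end{equation}

Equation \eqref{tfe} describes the height of a viscous droplet that spreads under surface tension. For example, $n=1$ arises in a Hele-Shaw cell, and $n=2$ for a film on a solid with Navier slip. The no-slip condition leads to the borderline value $n=3$. Nonnegative weak solutions were constructed in \cite{BF90,BBD95,BP96}. As the equation is of fourth order, it has no comparison principle.

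The basic spreading droplets are the \emph{source-type solutions}
\begin{equation}\label{source}
h_*(x,t)=\frac1{R_*(t)}\,\vp\Big(\frac{x-x_*}{R_*(t)}\Big),\qquad R_*(t)=\big((n+4)(t+t_*)\big)^{1/(n+4)}.
\end{equation}
Bernis, Peletier and Williams \cite{BPW92} proved that they exist precisely under \eqref{hypn}. They are expected to govern the long-time behavior, as the Barenblatt solutions do for the porous medium equation. This is a theorem when $n=1$. For $n\neq1$ the profile $\vp$ is not explicit, no Lyapunov functional is known in self-similar variables, and the linearized operator has no apparent symmetry. To our knowledge the stability of \eqref{source} has remained open in that case, even for small perturbations.

We solve this problem with an idea from the work of Leyva and Plaza \cite{LP20} on Fisher-KPP fronts with degenerate diffusion. They divide an eigenfunction by the translation mode, which has no zeros. This removes the singular potential and gives an energy identity whose sign can be read off without a formula for the wave. The rest of the spectrum is controlled by an exponential weight. Our argument has three parts.
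\begin{itemize}
\item[-] After one integration the translation mode of a droplet is $\vp$ itself. Dividing by it turns the linearized operator into a nonnegative fourth order operator plus a drift. In \cite{LP20} the drift is eliminated by a change of unknown, which is not possible here. We use instead the energy of the fourth order part as the inner product. The drift then has a sign, because the profile is monotone on each side.
\item[-] A second division, this time by $(\sqrt\vp)'$, gives a Hardy inequality with a constant independent of $n$. It shows that the eigenvalues due to translations in space and time are the two leading ones.
\item[-] We send the contact points to infinity and select a weight for which the linearized operator generates an analytic semigroup and the nonlinearity is analytic on its domain. For $n=3/2$ the window of exponential weights closes, and an algebraic weight takes their place.
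\end{itemize}

By scaling we may suppose that $\vp$ has support $[-1,1]$ and that $h$ has the same mass as $\vp$. We describe $h(\cdot,t)$ through the increasing map $Y(\cdot,t)$ that transports $\vp$ onto it:
\begin{equation}\label{lagr}
h(Y(y,t),t)\,Y_y(y,t)=\vp(y),\qquad x_\pm(t)=Y(\pm1,t).
\end{equation}
After a translation and a mass-preserving dilation, the initial map $Y_0$ satisfies $Y_0(0)=0$ and $Y_0'(0)=1$. Put $\ell(y)=\frac12(1-y^2)$. The space $\D$ and the class of solutions in the next statement are defined in section \ref{secspaces}.

\begin{theorem}\label{mainthm}
Let $0<n<3$ and $\kappa=1/(9(n+4))$. There are $\varepsilon_0,C>0$ with the following property. If $Y_0(0)=0$, $Y_0'(0)=1$ and $\varepsilon:=\|\ell Y_0''\|_\D\le\varepsilon_0$, then there is a unique global Lagrangian solution $Y$ with initial value $Y_0$. The function $h$ given by \eqref{lagr} solves \eqref{tfe}, \eqref{bc} classically for $t>0$. Moreover, there exist $x_*$ and $t_*$, with $|x_*|+|t_*-\frac1{n+4}|\le C\varepsilon$, such that for all $t\geq0$
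\begin{equation}\label{mainest}
\Big\|\frac{Y(\cdot,t)-x_*}{R_*(t)}-y\Big\|_{C^1([-1,1])}\le C\varepsilon(1+t)^{-1-\kappa}.
\end{equation}
In particular,
\begin{equation}\label{euler}
\frac{\|h(\cdot,t)-h_*(\cdot,t)\|_{L^\infty(\R)}}{\|h_*(\cdot,t)\|_{L^\infty(\R)}}
+\Big|\frac{x_\pm(t)-x_*}{R_*(t)}\mp1\Big|\le C\varepsilon(1+t)^{-1-\kappa}.
\end{equation}
\end{theorem}

\begin{remark}
The smallness condition holds whenever $Y_0$ is close to the identity in $C^6([-1,1])$. No parity is assumed. If $t_*$ is not adjusted, the error in \eqref{euler} is $O(t^{-1})$. If $x_*$ is not adjusted either, it is $O(t^{-1/(n+4)})$. These two rates are optimal, as one sees by comparing two members of the family \eqref{source}.
\end{remark}

Most earlier work on this question concerns $n=1$, where $\vp=(1-y^2)^2/24$ and \eqref{tfe} is a Wasserstein gradient flow tied to the porous medium equation. Carrillo and Toscani \cite{CT02} proved convergence in $L^1$ for general data by entropy methods; see also \cite{CU07,MMS09}. The spectrum was computed by Bernoff and Witelski \cite{BW02} and, in all dimensions, by McCann and Seis \cite{MS15}. Stability with control of the free boundary, and finer asymptotics, are due to Gnann \cite{Gn15}, Seis \cite{Se18}, and Seis and Winkler \cite{SW24}. For $n\neq1$, Bernoff and Witelski \cite{BW02} identified the symmetry modes and gave numerical evidence of linear stability. Giacomelli, Gnann and Otto \cite{GGO13} described the singular expansion of $\vp$ at its edge for $3/2<n<3$. The closest nonlinear results are those of Giacomelli, Gnann, Kn\"upfer and Otto \cite{GGKO14} for $n=2$, and of Gnann and Wisse \cite{GW25} for $n\in(1,\frac32)\cup(\frac32,3)$. They treat perturbations of explicit traveling or stationary profiles on a half-line.

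Those profiles are pure powers, so the linearized operators are scale invariant. The operator around a droplet has this form only near the edges, and its spectrum depends on the whole profile. Locating that spectrum is the main new step here. Several of our tools come from elsewhere. Division by a positive solution is a classical device that goes back to Jacobi. Transport maps are standard for $n=1$. The logarithmic variable and the coercivity test for the limiting symbol are taken from \cite{GGKO14}. The use of abstract parabolic theory near a self-similar free boundary follows Angenent's work on the porous medium equation \cite{An88}.

\subsection*{Plan of the paper}
Section \ref{secstructure} collects the properties of the profile. Section \ref{secproblem} derives the perturbation equations and fixes the function spaces. The energy estimate is proved in section \ref{secenergy}. Section \ref{secweighted} shows that the linearized operator is sectorial with discrete spectrum, and section \ref{secnonlinear} proves Theorem \ref{mainthm}. Some open questions are listed in section \ref{secdiscuss}. Appendix \ref{secdomain} identifies the domain of the linearized operator.

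\section{Structure of source-type profiles}\label{secstructure}

We take the following result as our starting point. Primes denote derivatives in $y$.

\begin{proposition}[source-type profiles \cite{BPW92}]\label{propBPW}
Let $0<n<3$. There is an even function $\vp\in C^1(\R)$, positive and smooth in $(-1,1)$ and zero elsewhere, such that
\begin{equation}\label{profile}
\vp^{n-1}\vp'''=y,\qquad -1<y<1.
\end{equation}
Let $\gamma=\min\{2,3/n\}$. For some $A>0$, as $|y|\to1$,
\begin{equation}\label{edge}
\vp\sim A\ell^\gamma\quad(n\ne\tfrac32),\qquad \vp\sim A\ell^2|\log\ell|^{2/3}\quad(n=\tfrac32).
\end{equation}
\end{proposition}

We move the edges to infinity by setting
\[
y=\tanh(r/2),\qquad \partial:=\frac d{dr}=\ell\frac d{dy}.
\]
Then $\partial y=\ell$, $\partial\ell=-y\ell$, and $\ell\sim2e^{-|r|}$ as $|r|\to\infty$. Define
\[
k_1=\frac{\ell\vp'}\vp,\qquad k_2=\frac{\ell^2\vp''}\vp,\qquad b=\frac{\ell^3}{\vp^n},\qquad \mu=3y+nk_1,\qquad m=3-n\gamma\in[0,3).
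\]
The functions $k_1,\mu$ are odd and $k_2,b$ are even. By \eqref{profile},
\begin{equation}\label{ksys}
\partial k_1=k_2-yk_1-k_1^2,\qquad \partial k_2=yb-2yk_2-k_1k_2,\qquad \partial b=-\mu b.
\end{equation}

\begin{lemma}[asymptotic behavior]\label{lemasym}
As $r\to+\infty$,
\[
k_1\to-\gamma,\qquad k_2\to\gamma(\gamma-1),\qquad b\to\gamma(\gamma-1)(2-\gamma),\qquad \mu\to m,
\]
and $\partial^j(k_1,k_2,b)\to0$ for all $j\ge1$. If $n\neq3/2$, then $b/\ell^m$ lies between two positive constants. If $n=3/2$, then
\begin{equation}\label{resasym}
rb\to\tfrac43,\qquad r\mu\to1,\qquad r\,\partial^j(k_1,k_2,b)\to0\quad(j\ge1).
\end{equation}
\end{lemma}

\begin{proof}
Insert \eqref{edge} into $\vp'''=y\vp^{1-n}$ and integrate once. If $n>3/2$ we get $\vp''\sim A^{1-n}\ell^{\gamma-2}/(2-\gamma)$. If $n=3/2$ we get $\vp''\sim\frac32A^{-1/2}r^{2/3}$. If $n<3/2$, then $\vp''$ has a finite limit. Now integrate twice from $y=1$, where $\vp=\vp'=0$, and compare with \eqref{edge}. This gives the four limits and the claims on the size of $b$; in particular $A^{3/2}=3/4$ when $n=3/2$. By \eqref{ksys}, each derivative of $(k_1,k_2,b)$ is a polynomial in $(y,k_1,k_2,b)$. It therefore has a limit, which must be zero.

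Let $n=3/2$ and $q=r(k_1+2,k_2-2)^\top$. From \eqref{ksys},
\[
\partial q=(J+o(1))q+\begin{pmatrix}0\\4/3\end{pmatrix}+o(1),\qquad J=\begin{pmatrix}3&1\\-2&0\end{pmatrix}.
\]
The eigenvalues of $J$ are $1$ and $2$, and $q=o(r)$. Variation of constants from $+\infty$ yields $q\to-J^{-1}(0,4/3)^\top=(2/3,-2)^\top$. Hence $r\mu\to1$, and \eqref{ksys} gives \eqref{resasym} for $j=1$. Higher derivatives are linear combinations of $\partial y,\partial k_1,\partial k_2,\partial b$ with bounded coefficients.
\end{proof}

The energy estimate involves the two weights
\[
W=\vp^{2-n},\qquad \Phi=(\vp')^2-2\vp\vp''=-4\vp^{3/2}(\sqrt\vp)''.
\]
By Lemma \ref{lemasym}, $W=O(\vp^2\ell^{-3})$ and $\Phi=O(\vp^2\ell^{-2})$. Since $\gamma>1$,
\begin{equation}\label{integrable}
\vp^2\ell^{-2}\to0\ \text{ as }|y|\to1,\qquad \int_{-1}^1\vp^2\ell^{-3}\,dy<\infty.
\end{equation}

\begin{lemma}[monotonicity]\label{lemmono}
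In $(-1,1)$ we have $\Phi'=-2yW$ and $\Phi>0$, and $y\vp'<0$ for $y\ne0$. If $n\le1$, then also
\begin{equation}\label{smalln}
y^2\Phi\le-2y\vp\vp'.
\end{equation}
\end{lemma}

\begin{proof}
Equation \eqref{profile} gives $\Phi'=-2\vp\vp'''=-2yW$. As $\Phi(\pm1)=0$, it follows that $\Phi>0$. Thus $\sqrt\vp$ is even and strictly concave, which gives the sign of $\vp'$.

On $(0,1)$ let $Z=-2\vp\vp'-y\Phi$ and $\Theta=(\vp')^2/(y^2W)$. Then $Z(0)=Z(1)=0$, and differentiation gives
\[
Z'=y^2W(2-3\Theta),\qquad -y\vp\vp'\,\frac{\Theta'}\Theta=-Z+(1-n)y(\vp')^2.
\]
Suppose that $n\le1$ and that $\{Z<0\}$ is nonempty. On a component of this set $\Theta$ increases, so $Z'$ cannot pass from negative to positive values there. But it must do so, because $Z$ vanishes at both endpoints. Hence $Z\ge0$, and \eqref{smalln} follows by parity.
\end{proof}

\section{The stability problem}\label{secproblem}

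\subsection{Perturbation equations}

Equation \eqref{tfe} says that mass is transported with velocity $h^{n-1}h_{xxx}$. Thus the function $h$ in \eqref{lagr} solves \eqref{tfe} if
\begin{equation}\label{Yeq}
Y_t=\cV[Y]:=(\vp\rho)^{n-1}\Big(\rho\frac d{dy}\Big)^3(\vp\rho),\qquad \rho=\frac1{Y_y}.
\end{equation}
Note that $\cV[y]=y$, and that $\cV[c+RY]=R^{-n-3}\cV[Y]$ for constants $c$ and $R>0$. Write
\begin{equation}\label{decomp}
Y=c(t)+R(t)(y+\eta),\qquad \eta|_{y=0}=\eta'|_{y=0}=0,\qquad s=\int_0^tR^{-n-4}.
\end{equation}
With $V=\cV[y+\eta]$, equation \eqref{Yeq} is equivalent to
\begin{equation}\label{modul}
c_s=R\,V(0),\qquad R_s=R\,V'(0),
\end{equation}
together with $\eta_s=V-V(0)-V'(0)(y+\eta)$. Our unknown will be $z=\ell\eta''=\partial\eta'$, which determines $\eta$. It satisfies the closed equation
\begin{equation}\label{zeq}
z_s=\cF(z):=\ell V''-V'(0)z.
\end{equation}

To first order $\rho=1-\eta'$, and $V=y-(n+3)y\eta'-\cG\eta''$, where
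\[
\cG v=\vp^nv''+4\vp^{n-1}\vp'v'+6\vp^{n-1}\vp''v.
\]
The linearization of \eqref{zeq} is therefore $z_s=-\cM z$, with
\begin{equation}\label{defL}
\cM z=\ell(\cL\eta)'',\qquad \cL\eta=\cG\eta''+(n+3)y\eta'+\eta.
\end{equation}
The relations $\cL1=1$ and $\cL y=(n+4)y$ reflect the invariance under translations in $x$ and in $t$. The operator $\cM$ represents $\cL$ modulo these two modes.

\begin{remark}
In Eulerian self-similar variables, the primitive $U$ of a perturbation obeys $U_s+\vp^nU''''+(n-1)yU'=0$. The translation mode is $U=e^{-s}\vp$, and
\[
\vp\,\cL\eta=\vp^n(\vp\eta)''''+(n-1)y(\vp\eta)'.
\]
So $\cL$ is obtained by dividing by the translation mode, as in \cite{LP20}.
\end{remark}

We also need $\cM$ in the variable $r$. We have $\ell^2f''=(\partial+y)\partial f$ and $\cG(z/\ell)=b^{-1}\cA z$, where
\[
\cA=(\partial+2y+4k_1)(\partial+y)+6k_2.
\]
It follows that $\partial(\cL\eta)=b^{-1}\cQ z+(n+4)\ell\eta'$ and
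\begin{equation}\label{Mform}
\cM=n+4+\frac1{b\ell}\,\cP,\qquad \cP=(\partial+y+\mu)\cQ,\qquad \cQ=(\partial+\mu)\cA+(n+3)yb.
\end{equation}
The operator $\cP$ has leading term $\partial^4$ and commutes with the reflection $r\mapsto-r$. Its coefficients are polynomials in $(y,k_1,k_2,b)$.

\subsection{Function spaces}\label{secspaces}

The spaces $L^2$, $H^k$ and $W^{1,\infty}$ always refer to the variable $r$, and $\|\cdot\|$ is the norm of $L^2(dr)$. For $n>3/2$, so that $1<\gamma<2$, let $\alpha<\beta$ be the roots of
\begin{equation}\label{quad}
\sigma^2+(3\gamma-4)\sigma-3(\gamma-1)(2-\gamma)
\end{equation}
(cf. \cite{GGO13}). This polynomial is negative at $0$, equals $3(\gamma-1)^2$ at $1$, and has discriminant $4-3(2-\gamma)^2$. Hence
\begin{equation}\label{ab}
\alpha<0<\beta<1,\qquad 1<\beta-\alpha<2.
\end{equation}
Set
\[
\delta=\begin{cases}m/3,&n\le3/2,\\ \beta/2,&n>3/2,\end{cases}
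\qquad
(\omega,\omega_0)=\begin{cases}(\ell^{-\delta},\ \ell^{-\delta}),&n\ne3/2,\\ (1+r^2,\ \sqrt{1+r^2}\,),&n=3/2.\end{cases}
\]
We define Hilbert spaces $\D\subset\X$ by
\[
\|z\|_\X=\|\omega b\ell z\|,\qquad \|z\|_\D^2=\|\omega_0z\|^2+\sum_{j=1}^4\|\omega\,\partial^jz\|^2 .
\]
They are complexified when we discuss spectra. Since $\omega_0^{-1}\in L^2$ and $\eta'=\int_0^rz$, every $z\in\D$ satisfies
\begin{equation}\label{embed}
\|\eta\|_{C^1([-1,1])}+\sum_{j=0}^3\|\partial^jz\|_{L^\infty}\le C\|z\|_\D.
\end{equation}
Since $\delta<1$, we also have $\|z\|_\D\le C\|\eta\|_{C^6([-1,1])}$.

\begin{definition}
A \emph{Lagrangian solution} on $[0,T)$ is a solution of \eqref{Yeq} of the form \eqref{decomp} such that $Y_y>0$ on $[-1,1]$, $c$ and $R$ are $C^1$, and $z\in C([0,T);\D)\cap C^1([0,T);\X)$.
\end{definition}

\section{Energy estimates and location of the point spectrum}\label{secenergy}

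In this section all integrals are over $(-1,1)$ with respect to $y$.

\subsection{The basic energy identity}

Let $\cK\eta=\cG\eta''+4y\eta'$. Since $W\cG v=(\vp^2v)''-2\Phi v$ and $\Phi'=-2yW$, we have
\begin{equation}\label{split}
\cL=1+\cK+(n-1)y\frac d{dy},\qquad W\cK\eta=(\vp^2\eta'')''-2(\Phi\eta')'.
\end{equation}
The energy associated with $\cK$ is the nonnegative form
\[
E(f,g)=\int\vp^2f''\,\overline{g''}+2\Phi f'\,\overline{g'}.
\]

Suppose that $\cM z=\lambda z$ with $0\ne z\in\D$. By \eqref{defL}, $\cL\eta-\lambda\eta$ is an affine function of $y$. This remains true if we add a multiple of $y$ to $\eta$. We use this freedom to replace the condition $\eta'(0)=0$ by
\begin{equation}\label{mean}
\int\Phi\,\eta'=0.
\end{equation}
Then $E(f,\eta)=0$ for every affine $f$.

\begin{proposition}[basic energy identity]\label{propenergy}
With $u=\eta'$ and $v=\eta''$ as above,
\begin{equation}\label{identity}
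\begin{aligned}
(\Re\lambda-n-4)\,E(\eta,\eta)={}&\int W|\cG v|^2+\int\Big(\frac{n+15}2\vp^2-(n+7)y\vp\vp'\Big)|v|^2\\
&+(1-n)\int(y\Phi)'|u|^2 .
\end{aligned}
\end{equation}
\end{proposition}

\begin{proof}
Call $f\in C^2(-1,1)$ admissible if $f$, $\ell f'$ and $\ell^2f''$ are bounded. By \eqref{embed}, the functions $u$, $\ell v$ and $\ell^2v'$ are bounded. Hence $\eta$ and $yu$ are admissible. So is $\cK\eta$, because
\begin{equation}\label{eig}
(\lambda-1)\eta=\cK\eta+(n-1)yu+\text{an affine function}.
\end{equation}
For admissible $f$, two integrations by parts in \eqref{split} give
\begin{equation}\label{green}
E(f,\eta)=\int Wf\,\overline{\cK\eta}.
\end{equation}
Indeed, the boundary terms are $O(\vp^2\ell^{-2})$ and the integrands are $O(\vp^2\ell^{-3})$, so \eqref{integrable} applies. The same bounds justify the integrations by parts below.

Apply $E(\cdot,\eta)$ to \eqref{eig}, use \eqref{green} with $f=\cK\eta$, and take real parts:
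\begin{equation}\label{step1}
(\Re\lambda-1)E(\eta,\eta)=\int W|\cK\eta|^2+(n-1)I,\qquad I:=\Re E(yu,\eta).
\end{equation}
Since $(yu)'=u+yv$ and $(yu)''=2v+yv'$,
\begin{equation}\label{drift}
\begin{aligned}
I&=\int\vp^2\Big(2|v|^2+\frac y2(|v|^2)'\Big)+\Phi\big(2|u|^2+y(|u|^2)'\big)\\
&=\int\Big(\frac32\vp^2-y\vp\vp'\Big)|v|^2+(\Phi-y\Phi')|u|^2 .
\end{aligned}
\end{equation}
By \eqref{green} we also have $I=\Re\int Wyu\,\overline{\cK\eta}$. Expanding the square of $\cG v=\cK\eta-4yu$ and using $2yW=-\Phi'$, we find
\[
\int W|\cK\eta|^2=\int W|\cG v|^2+8I+8\int y\Phi'|u|^2 .
\]
Insert this into \eqref{step1} and subtract $(n+3)E(\eta,\eta)$ from both sides. The coefficient of $\vp^2|v|^2$ is $\frac32(n+7)-(n+3)=\frac12(n+15)$. That of $|u|^2$ is
\[
(n+7)(\Phi-y\Phi')+8y\Phi'-2(n+3)\Phi=(1-n)(y\Phi)'. \qedhere
\]
\end{proof}

\subsection{The spectral gap}

Only the last term of \eqref{identity} can be negative. The next inequality controls it.

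\begin{lemma}[Hardy inequality]\label{lemhardy}
If $u\in C^1(-1,1)$ is bounded and $\int\Phi u=0$, then
\[
\int\Phi|u|^2\le4\int\vp^2|u'|^2 .
\]
\end{lemma}

\begin{proof}
Let $g=u-u(0)$ and $\psi=-\vp'/\sqrt\vp$. The function $\psi$ has the sign of $y$, and $\vp^2\psi'=\frac12\Phi\sqrt\vp$. Therefore, for $y\ne0$,
\[
-\frac{(\vp^2\psi')'}\psi=\frac\Phi4+\frac{yW\sqrt\vp}\psi\ge\frac\Phi4 .
\]
We integrate the identity
\[
\vp^2|g'|^2+\frac{(\vp^2\psi')'}\psi|g|^2=\vp^2\psi^2\Big|\Big(\frac g\psi\Big)'\Big|^2+\Big(\frac{\vp^2\psi'}\psi|g|^2\Big)'
\]
over compact subintervals of $(-1,0)$ and $(0,1)$. The boundary term equals $-\Phi\vp|g|^2/(2\vp')$. It is $O(|y|)$ at $0$ and $O(\ell\Phi)$ at $\pm1$, so it vanishes in the limit. Thus $\int\Phi|g|^2\le4\int\vp^2|u'|^2$. Finally, $\int\Phi|u|^2\le\int\Phi|g|^2$ because $\int\Phi u=0$.
\end{proof}

\begin{theorem}\label{thmgap}
Let $0<n<3$. If $\cM z=\lambda z$ with $0\neq z\in\D$, then
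\[
\Re\lambda\ge n+4+\frac{c_n}9,\qquad c_n:=\min\Big\{\frac72,\frac{23-7n}2\Big\}>1 .
\]
\end{theorem}

\begin{proof}
Let $N=\int\vp^2|v|^2>0$. By \eqref{mean} and Lemma \ref{lemhardy}, $\int\Phi|u|^2\le4N$, and so $E(\eta,\eta)\le9N$. It suffices to show that the right side of \eqref{identity} is at least $c_nN$. Recall that $y\vp'\le0$ and $y\Phi'\le0$.

If $n\ge1$, the last term of \eqref{identity} is at least $-(n-1)\int\Phi|u|^2\ge-4(n-1)N$. The claim follows since $\frac12(n+15)-4(n-1)=\frac12(23-7n)$.

If $n<1$, we integrate by parts and use \eqref{smalln}:
\[
\Big|\int(y\Phi)'|u|^2\Big|=2\Big|\Re\int y\Phi u\bar v\Big|\le\int\Phi|u|^2+\int y^2\Phi|v|^2\le4N-2\int y\vp\vp'|v|^2 .
\]
The right side of \eqref{identity} is then at least $(\frac{15}2-4)N=\frac72N$.
\end{proof}

\section{Spectral stability in weighted spaces}\label{secweighted}

We now show that, for our choice of weights, the spectrum of $\cM$ consists of eigenvalues only.

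\subsection{The asymptotic operator}

By Lemma \ref{lemasym} and \eqref{Mform}, the coefficients of $\cP$ converge as $r\to+\infty$ to those of $p(-\partial)$, where
\[
\begin{aligned}
p(\sigma)=(\sigma-1-m)\Big[&(\sigma-m)\big(\sigma^2+(4\gamma-3)\sigma+6\gamma^2-10\gamma+2\big)\\
&-(n+3)\gamma(\gamma-1)(2-\gamma)\Big].
\end{aligned}
\]
If $n\le3/2$, then $\gamma=2$. If $n>3/2$, then $m=0$ and $(n+3)\gamma=3(\gamma+1)$, and the square bracket is the product of $\sigma+\gamma+1$ and \eqref{quad}. So the roots of $p$ are
\begin{equation}\label{roots}
(\sigma_1,\sigma_2,\sigma_3,\sigma_4)=\begin{cases}(1+m,\ m,\ -2,\ -3),&n\le3/2,\\ (1,\ \beta,\ \alpha,\ -\gamma-1),&n>3/2.\end{cases}
\end{equation}

\subsection{The role of the weight}

Two exponents matter. One is $\delta$, which describes the domain of $\cM$. The other is $\sigma_*=\delta-\frac12(1+m)$, which describes the domain of its quadratic form.

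\begin{lemma}\label{lemsymbol}
We have $\max\{\sigma_3,\sigma_4\}<\sigma_*<\delta\le\sigma_2<\sigma_1$, and $\delta=\sigma_2$ only if $n=3/2$. Moreover, for some $c>0$,
\[
\Re p(\sigma_*+ik)\ge c(1+k^4),\qquad k\in\R.
\]
\end{lemma}

\begin{proof}
If $n\le3/2$, then $\sigma_*=-\frac12-\frac m6$. If $n>3/2$, then $\sigma_*=\frac12(\beta-1)$, and $2(\sigma_*-\alpha)=(\beta-\alpha-1)-\alpha>0$ by \eqref{ab}. The ordering now follows from \eqref{roots}.

Let $a_j=|\sigma_j-\sigma_*|>0$, $S=a_1+a_2$ and $S'=a_3+a_4$. Then
\[
\Re p(\sigma_*+ik)=k^4+(SS'-a_1a_2-a_3a_4)k^2+a_1a_2a_3a_4 .
\]
The middle coefficient is at least $SS'-\frac14(S^2+S'^2)$, which is positive when $\frac13\le S/S'\le3$. For $n\le3/2$ we have $S=2+\frac73m$ and $S'=4-\frac13m$, with $0\le m<3$. For $n>3/2$ we have $S=2$ and $S'=\gamma+\beta-\alpha\in(2,4)$. The condition holds in both cases.
\end{proof}

Put $\varpi=\omega\sqrt{b\ell}$ and $\mathbb V=\{z:\varpi z\in H^2(\R)\}$. Note that $\partial\varpi/\varpi\to\sigma_*$ as $r\to+\infty$.

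\begin{lemma}\label{lemdomain}
$\{z\in\mathbb V:\ \omega\cP z\in L^2\}=\D$.
\end{lemma}

The proof is given in Appendix \ref{secdomain}.

\begin{theorem}\label{thmsect}
The operator $-\cM$ with domain $\D$ generates an analytic semigroup on $\X$, and its graph norm is equivalent to $\|\cdot\|_\D$. It has compact resolvent, and
\[
\sigma(\cM)\subset\{\lambda:\ \Re\lambda\ge n+4+c_n/9\}.
\]
\end{theorem}

\begin{proof}
The operator $\widetilde\cP=\varpi\cP\varpi^{-1}$ has leading term $\partial^4$. Its coefficients converge at $\pm\infty$ to those of $p(\sigma_*\mp\partial)$, and their derivatives tend to zero. Hence
\[
\mathfrak a(z_1,z_2)=\langle\widetilde\cP(\varpi z_1),\varpi z_2\rangle_{H^{-2},H^2}
\]
is a bounded form on $\mathbb V$. On test functions it equals $\langle(b\ell)^{-1}\cP z_1,z_2\rangle_\X$.

Take smooth functions with $\chi_-^2+\chi_0^2+\chi_+^2=1$, where $\chi_\pm$ is supported in $\{\pm r>r_0\}$ and $\chi_0$ in a compact interval $K$. Let $\zeta=\varpi z$. If $r_0$ is large, Plancherel's theorem and Lemma \ref{lemsymbol} give
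\[
\Re\langle\widetilde\cP(\chi_\pm\zeta),\chi_\pm\zeta\rangle\ge c\|\chi_\pm\zeta\|_{H^2}^2 .
\]
For $\chi_0\zeta$ the leading term gives $\|\partial^2(\chi_0\zeta)\|^2$. Its lower order terms, and all commutators with the cutoffs, are bounded by $C\|\zeta\|_{H^2}\|\zeta\|_{H^1(K)}$. By interpolation on $K$,
\[
\Re\mathfrak a(z,z)\ge c\|\varpi z\|_{H^2}^2-C\|z\|_\X^2 .
\]

Now $\|z\|_\X=\|\sqrt{b\ell}\,\zeta\|$, and $b\ell\to0$ at infinity. So $\mathbb V$ is densely and compactly embedded in $\X$, and $\mathfrak a$ is a closed sectorial form. Its associated operator is m-sectorial with compact resolvent, and the negative of that operator generates an analytic semigroup \cite[Chapters VI and IX]{Ka80}. By Lemma \ref{lemdomain}, the associated operator is $\cM-n-4$ with domain $\D$. The two norms on $\D$ are equivalent by the closed graph theorem. The spectrum consists of eigenvalues, to which Theorem \ref{thmgap} applies.
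\end{proof}

\section{Nonlinear stability}\label{secnonlinear}

\subsection{Regularity of the vector field}

\begin{lemma}\label{lemF}
The maps $z\mapsto\cF(z)\in\X$ and $z\mapsto(V(0),V'(0))\in\R^2$ are real analytic near the origin of $\D$. At $z=0$ their values are $0$ and $(0,1)$, and $D\cF(0)=-\cM$.
\end{lemma}

\begin{proof}
Let $\rho=(1+\eta')^{-1}$, so that $\partial\rho=-\rho^2z$. By \eqref{embed}, each real power $\rho^a$ is an analytic function of small $z\in\D$ with values in the Banach algebra $W^{1,\infty}(\R)$. Expanding \eqref{Yeq} gives
\[
V=y\rho^{n+3}+b^{-1}\cN,
\]
where $\cN$ is a finite sum of terms
\begin{equation}\label{monomial}
P\,\rho^a\,\partial^{j_1}z\cdots\partial^{j_l}z,\qquad l\ge1,\quad \textstyle\sum_i(j_i+1)\le3,
\end{equation}
and each $P$ is a polynomial in $(y,k_1,k_2)$. In particular $V(0)$ is analytic in $z$. Next,
\begin{equation}\label{dV}
b\,\partial V=b\ell\rho^{n+3}-(n+3)yb\rho^{n+4}z+(\partial+\mu)\cN .
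\end{equation}
Since $\ell^2V''=(\partial+y)\partial V$, we have the linear bound
\[
\|\ell V''\|_\X+|V'(0)|\le C\|\omega b\,\partial V\|_{H^1}.
\]
It is thus enough to show that \eqref{dV} is analytic with values in $\omega^{-1}H^1$, a space on which $W^{1,\infty}$ acts by multiplication.

For the first term this follows from $\omega b\ell\in H^1$. Every other term is a power of $\rho$ times a multilinear expression as in \eqref{monomial}, now with $\sum_i(j_i+1)\le4$. We check that these expressions are bounded from $\D^l$ to $\omega^{-1}H^1$. The factor of highest order is $\partial^jz$ with $j\le3$, and the other factors lie in $W^{1,\infty}$. This suffices if $n\neq3/2$ or if $j\ge1$.

If $n=3/2$ and $j=0$, we know only that $z\in\omega_0^{-1}H^1$, with $\omega=\omega_0^2$. Such a term, however, always contains a second factor from the list $z$, $b$, $\mu$, $\partial P$. Each of these belongs to $\omega_0^{-1}W^{1,\infty}$, by the definition of $\D$ and by \eqref{resasym}. This proves analyticity. The values at the origin and the derivative were computed in section \ref{secproblem}.
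\end{proof}

We use the principle of linearized stability for fully nonlinear equations, in the following form.

\begin{theorem}[Lunardi {\cite[Theorem 9.1.2 and Sections 8.1, 8.3]{Lu95}}]\label{thmLun}
Let $D$ and $X$ be Banach spaces, with $D$ continuously and densely embedded in $X$. Let $F$ be real analytic from a neighborhood of $0$ in $D$ into $X$, with $F(0)=0$. Suppose that $B=DF(0)$, with domain $D$, generates an analytic semigroup on $X$, that its graph norm is equivalent to the norm of $D$, and that $\sup\Re\sigma(B)<-\Lambda<0$. Then for all sufficiently small $z_0\in D$ the problem $z_s=F(z)$, $z(0)=z_0$, has a unique solution in $C([0,\infty);D)\cap C^1([0,\infty);X)$. It satisfies
\[
\|z(s)\|_D\le Ce^{-\Lambda s}\|z_0\|_D,
\]
and it belongs to $C^1((0,\infty);D)$.
\end{theorem}

\subsection*{Proof of Theorem \ref{mainthm}}

Let $\Lambda=n+4+\frac19=(n+4)(1+\kappa)$. By Theorem \ref{thmsect} and Lemma \ref{lemF}, Theorem \ref{thmLun} applies to \eqref{zeq} with $z_0=\ell Y_0''$. We obtain a global solution such that
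\begin{equation}\label{decay}
\|\eta(s)\|_{C^1([-1,1])}+|V(0)|+|V'(0)-1|\le C\|z(s)\|_\D\le C\varepsilon e^{-\Lambda s}.
\end{equation}
Solve \eqref{modul} with $c(0)=0$ and $R(0)=1$, and set $t(s)=\int_0^sR^{n+4}$. Then $R=e^s(1+O(\varepsilon))$. Hence $s\mapsto t$ is a bijection of $[0,\infty)$, and $1+t$ is comparable to $e^{(n+4)s}$. Formula \eqref{decomp} now defines a global Lagrangian solution. Conversely, every Lagrangian solution gives a solution of \eqref{modul} and \eqref{zeq}. This proves uniqueness.

Since $\D\subset H^4$, the function $h$ in \eqref{lagr} is $C^4$ in $x$ and $C^1$ in $t$ where it is positive, and it solves \eqref{tfe} there. We have
\[
h=R^{-1}\vp\rho,\qquad h_x=R^{-2}\rho^2\big(\vp'-\rho\vp z/\ell\big),
\]
and both tend to zero as $|y|\to1$. For $t>0$ we have $z\in C^1((0,\infty);\D)$, so $Y$ is $C^1$ in time with values in $C^1([-1,1])$. Thus $h^{n-1}h_{xxx}=Y_t$ extends continuously to the contact points, where it equals $\dot x_\pm$. This is \eqref{bc}.

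It remains to find the shifts. By \eqref{modul} and \eqref{decay},
\[
c_s=O(\varepsilon e^{(1-\Lambda)s}),\qquad 
\frac d{ds}\Big(\frac{R^{n+4}}{n+4}-t\Big)=R^{n+4}(V'(0)-1)=O(\varepsilon e^{-s/9}).
\]
Both derivatives are integrable. Let $x_*$ and $t_*$ be the limits of $c$ and of $R^{n+4}/(n+4)-t$. Then $|x_*|+|t_*-\frac1{n+4}|\le C\varepsilon$, and
\[
c-x_*=O(\varepsilon e^{(1-\Lambda)s}),\qquad R^{n+4}-R_*^{n+4}=O(\varepsilon e^{-s/9}).
\]
Therefore $|c-x_*|/R_*+|R/R_*-1|\le C\varepsilon e^{-\Lambda s}$. Together with \eqref{decay} and $e^{-\Lambda s}\le C(1+t)^{-1-\kappa}$, this gives \eqref{mainest}.

Finally, let $\widetilde Y=(Y-x_*)/R_*$. At the point $x=Y(y,t)$ we have $R_*h=\vp(y)/\widetilde Y_y$ and $R_*h_*=\vp(\widetilde Y)$. Outside the support of $h$ we have $R_*h_*\le\max_\pm\vp(\widetilde Y(\pm1))$. Since $\vp$ is Lipschitz on $\R$ and $\vp(\pm1)=0$, estimate \eqref{euler} follows from \eqref{mainest}. \qed

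\section{Discussion}\label{secdiscuss}

Every source-type solution of \eqref{tfe}, \eqref{bc} attracts the nearby droplets, and the two slowest ways of approaching it are those generated by symmetries. The proof uses no formula for $\vp$. Apart from its behavior at the edges, it rests on the relation $\Phi'=-2yW$, which makes both the energy $E$ and the drift term \eqref{drift} positive.

The result has limits. It is local: convergence for arbitrary data, known for $n=1$ \cite{CT02}, is not proved here for $n\ne1$. Uniqueness is asserted among Lagrangian solutions, and not among weak solutions. The gap $1/9$ is far from optimal, since for $n=1$ the eigenvalues of $\cL$ begin with $1,5,15$. We do not prove that the whole spectrum is real. Finally, in several dimensions a perturbation has no scalar primitive, and non-radial modes will need a further argument.

\appendix
\section{Proof of Lemma \ref{lemdomain}}\label{secdomain}

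Let $z\in\D$. Then $z\in\mathbb V$, because $\varpi\le C\omega_0$. The coefficients of $\cP$ are bounded. When $n=3/2$ its coefficient of order zero is $O(1/|r|)$, by \eqref{Mform} and \eqref{resasym}. Hence $\|\omega\cP z\|\le C\|z\|_\D$.

For the converse we need a standard fact about changing weights.

\begin{lemma}\label{lemshift}
Let $T$ be a differential operator of order $l$ on $[1,\infty)$, with leading coefficient $1$ and continuous coefficients that converge to those of $q(-\partial)$. Let $\sigma<\sigma'$ and $a\ge0$, and suppose that $q$ has no root with real part in $[\sigma,\sigma']$. If $e^{\sigma r}f\in H^l(1,\infty)$ and $r^ae^{\sigma'r}Tf\in L^2(1,\infty)$, then $r^ae^{\sigma'r}f\in H^l(1,\infty)$.
\end{lemma}

\begin{proof}
After a cutoff we may assume that $f$ is supported in $(r_0,\infty)$, with $r_0$ large. By the assumption on the roots, $q(-\partial)$ has a fundamental solution $\Gamma$ such that $e^{\tau r}\Gamma$ decays exponentially at both ends for all $\tau\in[\sigma,\sigma']$. Convolution with $\Gamma$ inverts $q(-\partial)$ as a map from weighted $H^l(\R)$ to weighted $L^2(\R)$, for each of the weights $e^{\sigma r}$ and $(1+r^2)^{a/2}e^{\sigma'r}$. Thus $f$ is a fixed point of
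\[
g\mapsto\Gamma*\big(Tf-\mathbf 1_{\{r>r_0\}}(T-q(-\partial))g\big).
\]
For large $r_0$ this map is a contraction in the first weighted $H^l$ space, and also in the intersection of the two. The two fixed points coincide.
\end{proof}

Now let $z\in\mathbb V$ with $\omega\cP z\in L^2$. Then $\widetilde\cP(\varpi z)\in L^2$, and elliptic regularity gives $\varpi z\in H^4(\R)$. By symmetry it suffices to study $z$ on $(1,\infty)$.

If $n\ne3/2$, then $\varpi$ and $\omega$ are comparable there to $e^{\sigma_*r}$ and $e^{\delta r}$. By Lemma \ref{lemsymbol}, $p$ has no root in $[\sigma_*,\delta]$. Lemma \ref{lemshift} gives $\omega z\in H^4(1,\infty)$, as required.

Let $n=3/2$. The roots of $p$ are $1,0,-2,-3$, and $\varpi\ge ce^{-r/2}$. Lemma \ref{lemshift} gives
\begin{equation}\label{subexp}
e^{-\epsilon r}z\in H^4(1,\infty)\qquad\text{for every }\epsilon>0.
\end{equation}
Apply the lemma again, to $f=\cQ z$ and $T=\partial+y+\mu$, whose limiting root is $1$. We obtain $r^2f\in H^1(1,\infty)$.

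Write $\cA=\partial^2+A_1\partial+A_0$, so that $A_1\to-5$ and $A_0\to6$. Then $\cQ=\partial^3+g_2\partial^2+g_1\partial+g_0$, with
\[
g_2=A_1+\mu,\qquad g_1=A_0+\partial A_1+\mu A_1,\qquad g_0=\partial A_0+\mu A_0+\tfrac92yb .
\]
By \eqref{resasym},
\begin{equation}\label{gs}
g_2\to-5,\qquad g_1\to6,\qquad rg_0\to12,\qquad r\,\partial^jg_i\to0\quad(j\ge1).
\end{equation}

We claim that $rz\in L^2(1,\infty)$. After a cutoff, which changes $f$ only on a compact set, we may assume that $z$ is supported in $(r_0,\infty)$. Put
\[
\zeta=r^{3/2}e^{-\epsilon r}z,\qquad \theta=\epsilon-\frac3{2r}.
\]
By \eqref{subexp}, $\zeta\in H^4$. Conjugation replaces $\partial$ by $\partial+\theta$, so that
\[
r^{3/2}e^{-\epsilon r}f=\partial^3\zeta+\tilde g_2\partial^2\zeta+\tilde g_1\partial\zeta+\tilde g_0\zeta,
\]
where
\[
\begin{gathered}
\tilde g_2=g_2+3\theta,\qquad \tilde g_1=g_1+2g_2\theta+3\theta^2+3\partial\theta,\\
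\tilde g_0=g_0+g_1\theta+g_2(\theta^2+\partial\theta)+\theta^3+3\theta\,\partial\theta+\partial^2\theta .
\end{gathered}
\]
Multiply by $\bar\zeta$, integrate by parts, and take real parts:
\[
\Re\int r^3e^{-2\epsilon r}f\bar z\,dr=\int\Big[-\tilde g_2|\partial\zeta|^2+\big(\tilde g_0-\tfrac12\partial\tilde g_1+\tfrac12\partial^2\tilde g_2\big)|\zeta|^2\Big]dr .
\]
As $\epsilon+1/r\to0$, \eqref{gs} shows that $-\tilde g_2\to5$ and that the coefficient of $|\zeta|^2$ is $6\epsilon+3/r+o(\epsilon+1/r)$. Fix $r_0$ large. For all small $\epsilon$ the right side is then at least $\int|\zeta|^2r^{-1}dr=\|re^{-\epsilon r}z\|^2$. The left side is at most $\|r^2f\|\,\|re^{-\epsilon r}z\|$. Letting $\epsilon\to0$ proves the claim.

Consequently,
\[
(\partial^2+g_2\partial+g_1)\,\partial z=f-g_0z\in r^{-2}L^2(1,\infty).
\]
The limiting roots of this operator are $-2$ and $-3$, so Lemma \ref{lemshift} gives $r^2\partial z\in H^2(1,\infty)$. The right side then belongs to $r^{-2}H^1(1,\infty)$, and the equation gives $r^2\partial z\in H^3(1,\infty)$. Hence $z\in\D$. \qed

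\end{document}
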